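# Second-Order Minimax Estimation in Multi-Arm Randomized Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

In a randomized experiment with bounded potential outcomes, one can ask for the smallest worst-case mean squared error attainable by any design and any estimator. Recent work answered this question for two arms, using a symmetry that reduces the experiment to a binomial model. We solve the problem to second order for any number of arms and any vector of linear estimands, allowing the design to adapt to earlier outcomes. With $n$ units, the normalized minimax risk is $(1-\delta)/n-\kappa n^{-4/3}+o(n^{-4/3})$. The constant $\delta$ vanishes for contrasts, and $\kappa$ is the ground state energy of a Schrödinger operator whose potential is the value of a linear program. For a single contrast, we give an explicit optimal estimator and a remainder of order $n^{-3/2}$. In general this estimator must shrink according to a contrast other than the one being estimated. Adaptive assignment gains nothing at second order, and for contrasts complete randomization loses nothing. For a factorial effect with $K$ treatment combinations, we obtain an expansion that is uniform in $K$, with a transition at $K\asymp n^{1/4}$.

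## 1 Introduction

Randomization-based inference treats the potential outcomes as fixed and the treatment assignment as the only source of randomness (Neyman, 1923). It extends naturally to several treatments and to factorial experiments (Dasgupta et al., 2015; Li and Ding, 2017). Optimality results for such experiments usually restrict the analysis, for example to linear estimators (Bai, 2023) or to differences of arm means (Ravichandran et al., 2023).

Hull (2026) and Sudijono et al. (2026) removed these restrictions for two arms. For outcomes in $[0,1]$, they reduced the joint choice of design and estimator to a binomial estimation problem. Sudijono et al. (2026) then proved that the minimax risk is
$$
n^{-1}-4^{1/3}\alpha\, n^{-4/3}+o(n^{-4/3}), \tag{1}
$$
where $-\alpha=-1.0188\ldots$ is the largest zero of the derivative of the Airy function $\mathrm{Ai}$. The correction decays slowly. At $n=100$, Hull (2026) finds that the minimax risk is about 30% below $1/n$.

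The reduction works because two arms can be interchanged, so that a unit's assignment carries no useful information once its outcome has been recoded. With more arms this fails. The best allocation is unequal, the arm labels are informative, and an adaptive design could try to exploit them. To our knowledge, the analogue of (1) has remained open for three or more arms.

We determine it for every linear estimand. The mechanism is the negative term in Neyman's variance formula. For contrasts, the variance of the unbiased estimator is largest under Fisher's sharp null hypothesis of no individual effects. With binary outcomes, a small average effect requires some units to have effects bounded away from zero, and these units reduce the variance by an amount *linear* in the average effect. We compute the least possible reduction by linear programming and show that it determines the second-order risk.

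Section 2 formulates the problem, and Section 3 gives the main results. Section 4 treats pairwise comparisons and factorial experiments with many arms. Section 5 discusses earlier work and the limits of our results. The proofs are in the Supplementary Material at the end of the paper.

## 2 Multi-Arm Experiments and the Minimax Problem

### 2.1 Potential Outcomes and Estimands

There are $n$ units and $K$ arms, with no interference between units. Unit $i$ has fixed potential outcomes $Y_i=(Y_i(1),\ldots,Y_i(K))'\in[-1,1]^K$. We call the population *binary* if every $Y_i$ lies in $\mathcal Y=\{-1,1\}^K$. The estimand is
$$
\tau=C\bar Y,\qquad \bar Y=\frac1n\sum_{i=1}^nY_i,
$$
where $C$ is a $q\times K$ matrix with nonzero columns $c_1,\ldots,c_K$. Its rows are *contrasts* if $C\mathbf 1=0$. We normalize $C$ by $\sum_k\|c_k\|=1$, where $\|\cdot\|$ is the Euclidean norm, and write
$$
p_k=\|c_k\|,\qquad u_k=c_k/p_k,\qquad U=(u_1,\ldots,u_K),\qquad P=\operatorname{diag}(p_1,\ldots,p_K).
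$$
The normalization loses no generality. If the outcomes in arm $k$ lie in an interval of length $2r_k$, replace $c_k$ by $r_kc_k$, normalize, and multiply all risks below by $(\sum_kr_k\|c_k\|)^2$. The setting of (1) becomes $C=(1/2,-1/2)$.

### 2.2 Designs and the Minimax Risk

A *design* first draws a random seed. At each step $t=1,\ldots,n$, it chooses a new unit $I_t$ and an arm $A_t$ as functions of the seed and the outcomes seen so far, and observes $Y_{I_t}(A_t)$. This class contains stratification, rerandomization and response-adaptive randomization. An *estimator* is any measurable function of the seed and the observations. The minimax risk is
$$
\rho_n=\inf_{\text{design},\,\hat\tau}\ \sup_{Y_1,\ldots,Y_n}E\|\hat\tau-\tau\|^2 .
$$

For upper bounds under nonadaptive designs, it suffices to study binary populations (Hodges and Lehmann, 1982; Hull, 2026; Sudijono et al., 2026). Given an estimator for binary data, replace each observed outcome by an independent random sign with that mean, and average the estimator over the signs. If all potential outcomes are rounded in this way, the error of the averaged estimator is the conditional mean, given the assignment, of the error in the rounded population. By Jensen's inequality, its risk is at most the maximum risk over binary populations. All our estimators are extended to $[-1,1]$ by this rule.

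### 2.3 The Neymanian Variance

Define
$$
\delta=\min_{y\in\mathcal Y}\|Cy\|^2,\qquad w(y)=\|Cy\|^2-\delta .
$$
For contrasts, $\delta=0$ and $w(Y_i)$ is the squared size of the individual effect of unit $i$.

Under *independent assignment*, each unit $i$ independently receives arm $A_i=k$ with probability $p_k$. The Horvitz–Thompson estimator $\hat m$ of $\bar Y$ has entries
$$
\hat m_k=\frac1{np_k}\sum_{i:A_i=k}Y_i(k).
$$
In a binary population,
$$
\operatorname{cov}(\hat m)=\frac{P^{-1}-Q}{n},\qquad E\|C\hat m-\tau\|^2=\frac{1-\delta-W}{n}, \tag{2}
$$
where $Q=n^{-1}\sum_iY_iY_i'$ and $W=n^{-1}\sum_iw(Y_i)$.

## 3 The Minimax Risk to Second Order

### 3.1 The Least Variance Reduction

The quantity $W$ in (2) is not identifiable, but the arm means bound it from below. For $m\in\mathbb R^K$, let
$$
v(m)=\min\Big\{\sum_{y\in\mathcal Y}b_yw(y):\ b_y\ge0,\ \sum_{y\in\mathcal Y}b_y\,y=m\Big\}. \tag{3}
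$$
Taking $b_y$ to be the fraction of units with $Y_i=y$ shows that $W\ge v(\bar Y)$. Because $w$ is even, $v$ is a seminorm, and its kernel is
$$
L=\operatorname{span}\{y\in\mathcal Y:w(y)=0\}.
$$
Linear programming duality gives
$$
v(m)=\max\{\ell'm:\ |\ell'y|\le w(y)\text{ for all }y\in\mathcal Y\}. \tag{4}
$$

For a continuous function $V\ge0$ on $\mathbb R^q$, the ground state energy of the operator $-4\nabla^2+V$ is
$$
\lambda(V)=\inf\Big\{\int\big(4\|\nabla\psi\|^2+V\psi^2\big):\ \psi\in C_c^\infty(\mathbb R^q),\ \int\psi^2=1\Big\}.
$$
The potential and the constant for our problem are
$$
V(z)=v(U'z),\qquad \kappa=\lambda(V).
$$

### 3.2 Asymptotic Evaluation

Put $\varepsilon=n^{-1/3}$. For a function $g:\mathbb R^K\to\mathbb R^q$, consider the estimator
$$
\hat\tau_g=C\hat m+\varepsilon^2g(\hat m/\varepsilon). \tag{5}
$$

**Theorem 1.** For every fixed $C$, as $n\to\infty$,
$$
\rho_n=\frac{1-\delta}{n}-\frac{\kappa}{n^{4/3}}+o(n^{-4/3}).
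$$
The lower bound holds with remainder $O(n^{-3/2})$, even if the population is known to be binary. The upper bound is attained by independent assignment and estimators of the form (5), with $g$ allowed to depend on $n$.

Adapting the design to the outcomes therefore improves neither term. The next result tells us when the second term is present.

**Corollary 1.** We have $\kappa>0$ if and only if $V$ is not identically zero. This is always the case for contrasts. If $V\equiv0$, then $\rho_n=(1-\delta)/n+O(n^{-3/2})$.

### 3.3 A Single Estimand

Let $q=1$, $C=c'$ and $u=\operatorname{sign}(c)$. Then $V(z)=a|z|$, where $a=v(u)$. Suppose that $a>0$. The function
$$
\psi_a(z)=\mathrm{Ai}\{(a/4)^{1/3}|z|-\alpha\}
$$
is positive and square integrable, and it solves $-4\psi''+a|z|\psi=(2a)^{2/3}\alpha\,\psi$. Hence it is the ground state, and
$$
\lambda(a|z|)=(2a)^{2/3}\alpha . \tag{6}
$$

**Theorem 2.** For $q=1$,
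$$
\rho_n=\frac{1-\delta}{n}-\frac{(2a)^{2/3}\alpha}{n^{4/3}}+O(n^{-3/2}).
$$
If $a>0$, let $\ell$ attain the maximum in (4) at $m=u$, and put $\varphi=2\psi_a'/\psi_a$. The expansion is attained by independent assignment and
$$
\hat\tau=c'\hat m+n^{-2/3}\varphi\big(n^{1/3}\ell'\hat m/a\big). \tag{7}
$$

**Example 1 (Factorial effects).** Let $K$ be even and $c=u/K$, where half the entries of $u$ equal $1$ and the rest equal $-1$. Every nonzero value of $|c'y|$ is at least $2/K$. Thus $\ell=2c/K$ is feasible in (4), and $a\ge2/K$. Conversely, the vectors $y$ with $u'y=2$ have average $2u/K$ and $w(y)=4/K^2$, so (3) gives $a\le2/K$. Therefore
$$
\kappa=(4/K)^{2/3}\alpha,
$$
which equals $1.617$, $1.019$ and $0.642$ for $K=2,4,8$. For $K=2$ we recover (1), with a sharper remainder.

**Example 2 (Linear trend over four doses).** Let $c=(-3,-1,1,3)'/8$. With $s=(y_4-y_1)/2$ and $t=(y_3-y_2)/2$, we have $w(y)=(3s+t)^2/16$. Since $|5s+t|\le(3s+t)^2$ for $s,t\in\{-1,0,1\}$, the vector $\ell=(-5,-1,1,5)'/32$ is feasible in (4), and $a\ge3/8$. The decomposition
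$$
u=(-1,1,-1,1)'+(1,-1,1,1)'+(-1,-1,1,-1)'
$$
has cost $(4+1+1)/16$ in (3). Hence $a=3/8$ and $\kappa=0.841$.

The optimal correction in (7) thus depends on the contrast $(-5,-1,1,5)$. Under independent assignment, no function of $c'\hat m$ alone does as well. Indeed, for binary populations $c'\hat m$ is an average of independent signs whose means range over the multiples of $1/4$ in $[-1,1]$. The same is true in Example 1 with $K=8$. By Theorem 2, the second-order constant of such an estimator is at most that example's value, $0.642$.

### 3.4 Complete Randomization

Many experimenters prefer to fix the arm sizes in advance. For contrasts this has no cost at second order.

**Theorem 3.** Suppose that $\delta=0$. The upper bounds in Theorems 1 and 2 are also attained by complete randomization with arm sizes $n_k=np_k+O(1)$, with $\hat m$ replaced by the vector of arm means.

## 4 Pairwise Comparisons and Factorial Experiments

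### 4.1 Pairwise Comparisons

Suppose that the estimands are the differences $\bar Y(k)-\bar Y(l)$, with weights $r_{kl}=r_{lk}\ge0$ in the loss. Then $\|Cm\|^2=\sum_{k<l}r_{kl}(m_k-m_l)^2$ and $p_k=(\sum_{l\ne k}r_{kl})^{1/2}$. We scale the weights so that the $p_k$ sum to one.

**Corollary 2.** For pairwise comparisons, $\delta=0$ and
$$
v(m)=2\sum_{k<l}r_{kl}|m_k-m_l| .
$$
If all pairs have equal weight, then $p_k=1/K$, and $\kappa$ is the ground state energy of
$$
-4\nabla^2+2\{K(K-1)\}^{-3/2}\sum_{k<l}|x_k-x_l|
$$
on the hyperplane $\sum_kx_k=0$.

Thus the Airy equation for two arms becomes a problem of $K$ particles on a line with linear attraction between each pair.

### 4.2 Factorial Experiments With Many Arms

The constant in Example 1 tends to zero as $K$ grows, and in factorial experiments $K$ can be large relative to $n$. We therefore give a result that is uniform in $K$.

Let $\rho_{n,K}$ be the minimax risk in Example 1. Let $f_K$ be the function on $\mathbb R$ that equals $t^2$ at the integer multiples of $2/K$ and is linear between them. Define
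$$
\lambda_{n,K}=\inf\Big\{\int\Big(\frac4n\psi'^2+f_K\psi^2\Big):\ \psi\in C_c^\infty(\mathbb R),\ \int\psi^2=1\Big\}.
$$

**Theorem 4.** As $n\to\infty$, uniformly over all even $K\ge2$,
$$
\rho_{n,K}=\frac1n-\{1+o(1)\}\frac{\lambda_{n,K}}{n}.
$$
In particular,
$$
\frac1n-\rho_{n,K}\sim
\begin{cases}
(4/K)^{2/3}\alpha\,n^{-4/3}, & K/n^{1/4}\to0,\\[2pt]
2n^{-3/2}, & K/n^{1/4}\to\infty .
\end{cases}
$$

The second regime matches the classical minimax risk $(\sqrt n+1)^{-2}$ for the mean of $n$ independent and identically distributed signs. With many arms, individual factorial effects can take nearly any value, and the linear variance reduction disappears.

## 5 Discussion

### 5.1 Relation to Earlier Work

The closest work is Sudijono et al. (2026). The scale $n^{-1/3}$, the one-dimensional Airy estimator and the use of a van Trees inequality in the two-arm problem are theirs. The connection between second-order minimax risks and positive solutions of Schrödinger equations goes back to Levit (1981, 1986) and Bickel (1981). The bound $W\ge v(\bar Y)$ is a multi-arm relative of the sharp variance bounds of Robins (1988) and Aronow et al. (2014).

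Several other papers study related minimax questions. Aronow and Lopatto (2026) treat unbiased estimation in survey sampling with bounded outcomes. Kandiros et al. (2026) study minimax rates under network interference. Armstrong (2022) proves first-order efficiency bounds for adaptive designs when units are sampled from a superpopulation.

Two new steps replace the binomial reduction. Lemma A1 is an inequality of van Trees type (see Gill and Levit, 1995) for finite-population estimands, arranged so that the design cancels from the leading terms. Lemma A3 constructs a shrinkage function of all $K$ arm means whose risk is governed by a single $q$-dimensional eigenvalue. It uses the log-concavity of Feynman–Kac integrals, an idea of Brascamp and Lieb (1976).

### 5.2 Practical Implications and Limitations

For contrasts, complete randomization with arm sizes proportional to $\|c_k\|$ is second-order minimax, provided that the estimator is suitably shrunk. The statistic that should drive the shrinkage comes from a linear program and can differ from the unbiased estimate.

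These conclusions concern worst-case mean squared error. Covariates and adaptive assignment can still help in favorable populations, and the shrinkage estimators are biased. We do not find the exact minimax risk at fixed $n$ or the second-order constant when $V\equiv0$. For $q>1$, our upper bound has no explicit rate for its remainder.

## Supplementary Material

Throughout, $M$ denotes a constant that does not depend on $n$ or on the population and may change from line to line. For $g:\mathbb R^K\to\mathbb R^q$ with Jacobian $Dg$, write
$$
\mathcal Rg=2\sum_{k=1}^Ku_k'\partial_kg+\|g\|^2 .
$$

### A1 Lemmas

For the first lemma, let $\omega\in\mathbb R^d$ have density $\pi=\Psi^2$, where $\Psi$ is smooth with compact support. Given $\omega$, let $Y_1,\ldots,Y_n$ be independent with law $\mu_\omega$ on $\mathcal Y$, where each $\mu_\omega(y)$ is Lipschitz in $\omega$ near the support. Define
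$$
m=E_\omega Y,\qquad \Gamma=(\gamma_1,\ldots,\gamma_K)=\operatorname{cov}_\omega(CY,Y),\qquad \sigma^2=E_\omega\|CY-Cm\|^2 .
$$
Note that $\sum_kc_k'\gamma_k=\sigma^2$.

**Lemma A1.** Suppose that $\max_k|m_k|\le1/2$ on the support of $\pi$. Let $F(\omega)$ be a Lipschitz $q\times d$ matrix, with columns $F_j$, such that $F\nabla m_k=u_k-\gamma_k$ for every $k$. Put $G=\pi^{-1}\sum_j\partial_j(F_j\pi)$. Then every design and estimator satisfy
$$
E\|\hat\tau-\tau\|^2\ge\frac1nE\Big(2-\sigma^2-\max_k\frac1{1-m_k^2}\Big)-\frac{E\|G\|^2}{n^2},
$$
where the expectations include the prior.

*Proof.* We may condition on the seed and assume that the left side is finite. Given $\omega$, the unit chosen at step $t$ has law $\mu_\omega$ and is independent of the units chosen earlier. We may therefore relabel the units so that $I_t=t$.

Write $O_t=Y_t(A_t)$. The likelihood of the data is $\mathcal L(\omega)=\prod_t(1+O_tm_{A_t})/2$, so
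$$
\nabla\log\mathcal L=\sum_tS_t\nabla m_{A_t},\qquad S_t=\frac{O_t-m_{A_t}}{1-m_{A_t}^2}.
$$
The unobserved coordinates of $Y_t$ do not affect later assignments, and regression on a binary variable is linear. Hence
$$
E(CY_t\mid\omega,\text{data})=Cm+\gamma_{A_t}S_t .
$$
Define
$$
e_t=CY_t-Cm-u_{A_t}S_t,\qquad \Lambda=\frac1n\sum_te_t-\frac Gn .
$$
By the assumption on $F$,
$$
E(\Lambda\mid\omega,\text{data})=-\frac{F\nabla\log\mathcal L+G}{n}=-\frac1{n\pi\mathcal L}\sum_j\partial_j(F_j\pi\mathcal L).
$$
The posterior density is proportional to $\pi\mathcal L$, and $F_j\pi\mathcal L$ is Lipschitz with compact support. Integrating over $\omega$ gives $E(\Lambda\mid\text{data})=0$. Thus $E(\hat\tau'\Lambda)=0$, and expanding $E\|\tau-\hat\tau-\Lambda\|^2\ge0$ yields
$$
E\|\hat\tau-\tau\|^2\ge2E(\tau'\Lambda)-E\|\Lambda\|^2. \tag{A1}
$$

Given $\omega$, both $CY_t-Cm$ and $e_t$ are martingale differences. Condition on $\omega$ and the past, with $A_t=k$, and put $\beta_k=u_k'\gamma_k/(1-m_k^2)$. Then
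$$
E\{(CY_t-Cm)'e_t\}=\sigma^2-\beta_k,\qquad E\|e_t\|^2=\sigma^2-2\beta_k+\frac1{1-m_k^2}.
$$
Integration by parts gives
$$
-E\{(Cm)'G\}=E\sum_kc_k'F\nabla m_k=E\sum_kc_k'(u_k-\gamma_k)=E(1-\sigma^2).
$$
Substitute $\tau=Cm+n^{-1}\sum_t(CY_t-Cm)$ into (A1). The terms $\beta_{A_t}$ cancel, and the right side equals
$$
\frac1{n^2}\sum_tE\Big(\sigma^2-\frac1{1-m_{A_t}^2}\Big)+\frac2nE(1-\sigma^2)-\frac{E\|G\|^2}{n^2}.
$$
This implies the lemma. ∎

**Lemma A2.** Let $g:\mathbb R^K\to\mathbb R^q$ be invariant under translations by $L$. Suppose that $Dg$ is bounded and Lipschitz, and that $\|g(x)\|=O(1+\|x\|^{1/2})$. Use independent assignment or, if $\delta=0$, the design of Theorem 3. Then for all large $n$ and all binary populations, with $x=\bar Y/\varepsilon$,
$$
E\|\hat\tau_g-\tau\|^2\le\frac{1-\delta}n+n^{-4/3}\Big[\mathcal Rg(x)-\{1-M\varepsilon\|Dg(x)\|\}v(x)\Big]+Mn^{-3/2}.
$$

*Proof.* Let $\Delta=(\hat m-\bar Y)/\varepsilon$. Under both designs $E\Delta=0$ and $E\|\Delta\|^j=O(\varepsilon^{j/2})$ for $j=2,3$. This follows from the exponential inequality of Hoeffding (1963), which also holds for sampling without replacement. We have
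$$
E\|\hat\tau_g-\tau\|^2=E\|C\hat m-\tau\|^2+2\varepsilon^3E\{(C\Delta)'g(x+\Delta)\}+\varepsilon^4E\|g(x+\Delta)\|^2 .
$$
Since $\|x\|=O(1/\varepsilon)$, Taylor's theorem gives
$$
E\|g(x+\Delta)\|^2=\|g(x)\|^2+O(\varepsilon\|g(x)\|+\varepsilon)=\|g(x)\|^2+O(\varepsilon^{1/2})
$$
and
$$
E\{(C\Delta)'g(x+\Delta)\}=E\{(C\Delta)'Dg(x)\Delta\}+O(\varepsilon^{3/2}).
$$

Under independent assignment, (2) gives $\operatorname{cov}(\Delta)=\varepsilon(P^{-1}-Q)$. As $CP^{-1}=U$,
$$
E\{(C\Delta)'Dg(x)\Delta\}=\varepsilon\Big\{\sum_ku_k'\partial_kg(x)-\frac1n\sum_i(CY_i)'Dg(x)Y_i\Big\}.
$$
If $w(Y_i)=0$, then $Y_i\in L$ and $Dg(x)Y_i=0$. The remaining units make up a fraction $O(W)$ of the population. Therefore
$$
E\|\hat\tau_g-\tau\|^2=\frac{1-\delta}n+\varepsilon^4\Big\{\mathcal Rg(x)-\frac W\varepsilon+O(W\|Dg(x)\|)\Big\}+O(\varepsilon^{9/2}). \tag{A2}
$$
For large $n$, the resulting upper bound is decreasing in $W$. The claim follows from $W\ge\varepsilon v(x)$.

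Under complete randomization, $\operatorname{cov}(\hat m)=\operatorname{diag}(S_{kk}/n_k)-S/n$, where $S$ is the finite-population covariance matrix of the $Y_i$, with divisor $n-1$ (Li and Ding, 2017). Hence
$$
n\operatorname{cov}(\hat m)=P^{-1}\operatorname{diag}\{1-\bar Y(k)^2\}-Q+\bar Y\bar Y'+O(1/n).
$$
It follows that $E\|C\hat m-\tau\|^2=(1-\widetilde W)/n+O(n^{-2})$, where
$$
\widetilde W=W+\sum_kp_k\bar Y(k)^2-\|C\bar Y\|^2 .
$$
Because $\delta=0$, Jensen's inequality bounds $\|C\bar Y\|^2$ by each of the first two terms. Thus $\widetilde W\ge W$ and $\|\bar Y\|^2=O(\widetilde W)$. The change in the covariance matrix adds $O(\|\bar Y\|^2\|Dg(x)\|)$ inside the braces in (A2). So (A2) holds with $\widetilde W$ in place of $W$, and the claim follows as before. ∎

The last lemma applies to more general functions than (3).

**Lemma A3.** Let $v\ge0$ be an even convex function on $\mathbb R^K$ that is invariant under translations by a subspace $L$ and tends to infinity with the distance from $L$. Let $U$ be a $q\times K$ matrix, and put $V(z)=v(U'z)$ and $\kappa=\lambda(V)$. For every $\eta>0$, there are a constant $M_0$ and a smooth $L$-invariant function $g$, bounded together with all its derivatives, such that
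$$
\mathcal Rg\le\min(v,M_0)-\kappa+\eta\qquad\text{on }\mathbb R^K .
$$

*Proof.* Let $Z_t$ be Brownian motion in $\mathbb R^q$ with generator $4\nabla^2$, started at zero. The process $U'Z_t$ has generator $\mathcal Ah=4\operatorname{tr}\{U(\operatorname{Hess}h)U'\}$. For continuous $f\ge0$, put
$$
\Phi_f(t,x)=E\exp\Big\{-\int_0^tf(x+U'Z_s)\,ds\Big\}.
$$

*Step 1: $\Phi_v(t,x)\le\Phi_v(t,0)$.* Replace the time integral by a Riemann sum. The exponential, multiplied by the Gaussian density of the increments of $Z$, is jointly log-concave in $x$ and the increments. Marginals of log-concave functions are log-concave (Prékopa, 1973), so the expectation is log-concave in $x$. It is also even, and hence is largest at $x=0$. Dominated convergence completes this step.

*Step 2: decay at the origin.* Let $H=-4\nabla^2+V$, so that $e^{-tH}$ has norm $e^{-\kappa t}$ on $L^2(\mathbb R^q)$. The Feynman–Kac formula (Simon, 1979) states that
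$$
e^{-tH}\phi(z)=E\Big[\phi(z+Z_t)\exp\Big\{-\int_0^tV(z+Z_s)\,ds\Big\}\Big].
$$
Let $\phi_t$ be the indicator of the ball of radius $t^2$. For $t\ge1$, drop the integral over $[0,1]$ and apply the Cauchy–Schwarz inequality against the density of $Z_1$:
$$
\Phi_v(t,0)\le\operatorname{pr}(\|Z_t\|>t^2)+E\{(e^{-(t-1)H}\phi_t)(Z_1)\}\le Me^{-t^3/M}+Mt^qe^{-\kappa t}.
$$
Put $\beta=\kappa-\eta/2$. By Step 1, we can fix $T>0$ such that $e^{\beta T}\sup_x\Phi_v(T,x)\le1/2$.

*Step 3: a bounded smooth potential.* Let $\theta=e^{-\beta T}/4$. Choose $r$ with $\operatorname{pr}(\sup_{s\le T}\|U'Z_s\|>r)\le\theta$, and choose $M_1>0$ with $e^{-TM_1}\le\theta$. Choose $R$ such that $v\ge M_1$ at distance more than $R$ from $L$. Finally, take $M_0\ge M_1$ such that $v\le M_0$ within distance $R+2r$ of $L$, and write $v_0=\min(v,M_0)$.

Consider a path with $\sup_{s\le T}\|U'Z_s\|\le r$. If $x$ is within distance $R+r$ of $L$, then $v_0=v$ along $x+U'Z_s$. Otherwise $v_0\ge M_1$ along it. Hence
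$$
\Phi_{v_0}(T,x)\le\Phi_v(T,x)+2\theta\le e^{-\beta T}\qquad\text{for all }x .
$$
The function $v_0$ is bounded and Lipschitz. Mollifying it and adding a constant gives a smooth $L$-invariant function $f$, with bounded derivatives, such that $v_0\le f\le v_0+\eta/2$. In particular, $e^{\beta T}\Phi_f(T,x)\le1$ for all $x$.

*Step 4: the shrinkage function.* Define
$$
h(x)=\int_0^Te^{\beta t}\Phi_f(t,x)\,dt .
$$
Because $f$ and its derivatives are bounded, $h$ is smooth, bounded away from zero, and bounded together with all its derivatives. It is also $L$-invariant. The Feynman–Kac equation $\partial_t\Phi_f=\mathcal A\Phi_f-f\Phi_f$ gives
$$
\mathcal Ah-fh+\beta h=e^{\beta T}\Phi_f(T,\cdot)-1\le0 .
$$
Take $g=2U\nabla\log h$. Direct differentiation gives $\mathcal Rg=\mathcal Ah/h\le f-\beta\le v_0-\kappa+\eta$. ∎

### A2 Proofs of the Theorems

**Proof of Theorem 1.**

*Upper bound.* Fix $\eta>0$ and take $g$ from Lemma A3. For large $n$, the square bracket in Lemma A2 is at most
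$$
\min(v,M_0)-\kappa+\eta-(1-M\varepsilon)v\le-\kappa+\eta+MM_0\varepsilon .
$$
Letting $\eta$ tend to zero slowly with $n$ proves the upper bound.

*Lower bound, Step 1: a localized test function.* Write $\mathcal E(\psi)=\int(4\|\nabla\psi\|^2+V\psi^2)$ and $R=\varepsilon^{-1/4}$. We claim that, for large $n$, there is a smooth $\psi$ with
$$
\int\psi^2=1,\qquad \operatorname{supp}\psi\subset\{\|z\|\le3R\},\qquad \mathcal E(\psi)\le\kappa+O(\varepsilon^{1/2}). \tag{A3}
$$
We use the standard localization argument for Schrödinger operators. Take $\psi_0\in C_c^\infty$ with $\int\psi_0^2=1$ and $\mathcal E(\psi_0)\le\kappa+R^{-2}$. Fix a smooth $\zeta$ supported in the unit ball with $\int\zeta^2=1$, and put
$$
\psi^x(z)=R^{-q/2}\psi_0(z)\,\zeta\{(z-x)/R\}.
$$
Since $\int\zeta\nabla\zeta=0$,
$$
\iint\psi^x(z)^2\,dz\,dx=1,\qquad \int\mathcal E(\psi^x)\,dx=\mathcal E(\psi_0)+4R^{-2}\int\|\nabla\zeta\|^2 .
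$$
So some $\psi^x$, after normalization, has energy at most $\kappa+O(R^{-2})$. Its support has diameter at most $2R$ and contains a point where $V=O(1)$. As $V$ is a seminorm, a translation along its kernel moves this point into a fixed bounded set without changing the energy. This proves (A3).

*Step 2: the prior.* Fix $y_0\in\mathcal Y$ with $w(y_0)=0$, and let $\mu_0$ be uniform on $\{y_0,-y_0\}$. Put
$$
\Gamma_0=Cy_0y_0',\qquad B=(U-\Gamma_0)' .
$$
Since $\Gamma_0'z\in L$, we have $v(Bz)=V(z)$.

By (4), $V$ is a maximum of finitely many linear functions. We can therefore subdivide $\mathbb R^q$ into a fan of finitely many simplicial cones, on each of which $V$ is linear. For a generator $z$ of each ray, choose an optimal solution of (3) at $m=Bz$, and extend linearly over each cone. This gives Lipschitz functions $b_y(z)\ge0$ with $b_y(0)=0$ and
$$
\sum_yb_y(z)\,y=Bz,\qquad \sum_yb_y(z)w(y)=V(z).
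$$

Fix a smooth $\chi$ with compact support in $\{\xi\in\mathbb R^K:\sum_k|\xi_k|<1\}$ and $\int\chi^2=1$. Let $\omega=(z,\xi)$ have density $\pi=\psi(z)^2\chi(\xi)^2$, and define
$$
\tilde b_y=b_y(z)+\varepsilon^{1/2}2^{-K}(1+\xi'y),\qquad
\mu_\omega(y)=\Big(1-\varepsilon\sum_{y^*\in\mathcal Y}\tilde b_{y^*}\Big)\mu_0(y)+\varepsilon\tilde b_y .
$$
On the support of $\pi$, we have $\tilde b_y\ge0$ and $\varepsilon\tilde b_y=O(\varepsilon^{3/4})$. Thus $\mu_\omega$ is a probability distribution for large $n$. Uniformly on the support,
$$
m=\varepsilon(Bz+\varepsilon^{1/2}\xi)=O(\varepsilon^{3/4}),\qquad \sigma^2\le\delta+\varepsilon V(z)+O(\varepsilon^{3/2}), \tag{A4}
$$
and
$$
\Gamma-\Gamma_0=O(\varepsilon^{3/4}),\qquad \partial_{\xi_k}\Gamma=O(\varepsilon^{3/2}). \tag{A5}
$$

*Step 3: application of Lemma A1.* Take
$$
F=\varepsilon^{-1}\big(I_q,\ \varepsilon^{-1/2}(\Gamma_0-\Gamma)\big).
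$$
Then $F(\nabla m_1,\ldots,\nabla m_K)=B'+\Gamma_0-\Gamma=U-\Gamma$, as required. Moreover,
$$
\varepsilon G=\frac{2\nabla\psi}{\psi}+J,\qquad J=\frac{1}{\varepsilon^{1/2}\chi^2}\sum_k\partial_{\xi_k}\{(\Gamma_0-\Gamma)_k\,\chi^2\},
$$
where $(\Gamma_0-\Gamma)_k$ is the $k$th column. Integration in $\xi$ shows that $E(J\mid z)=0$, and (A5) gives $E\|J\|^2=O(\varepsilon^{1/2})$. Therefore
$$
\varepsilon^2E\|G\|^2=4\int\|\nabla\psi\|^2+O(\varepsilon^{1/2}).
$$
The maximum risk over binary populations is at least the risk averaged over this prior. By Lemma A1 and (A4), it is at least
$$
\frac{1-\delta}n-n^{-4/3}\mathcal E(\psi)-O(n^{-3/2}).
$$
Now (A3) completes the proof. ∎

**Proof of Corollary 1.** If the seminorm $V$ is nonzero, then $V(z)\ge|e'z|$ for some $e\ne0$. Applying (6) along lines parallel to $e$ gives $\kappa\ge(2\|e\|)^{2/3}\alpha>0$.

For contrasts, $\delta=0$ and $L\subset\ker C$. The matrix $CU'=\sum_kp_ku_ku_k'$ has trace one. Hence the range of $U'$ is not contained in $L$, and $V$ is nonzero.

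If $V\equiv0$, then $\kappa=0$. The expansion follows from (2) and the lower bound in Theorem 1. ∎

**Proof of Theorem 2.** The lower bound follows from Theorem 1 and (6). Corollary 1 covers the case $a=0$.

Let $a>0$ and $g(x)=\varphi(\ell'x/a)$. By (4), $|\ell'x|\le v(x)$, so $g$ is $L$-invariant. The ratio $r=\mathrm{Ai}'/\mathrm{Ai}$ is smooth on $[-\alpha,\infty)$ and vanishes at $-\alpha$. It satisfies $r'(s)=s-r(s)^2$ and the classical expansion
$$
r(s)=-s^{1/2}-(4s)^{-1}+O(s^{-5/2}),\qquad s\to\infty .
$$
Hence $r'(s)=O(s^{-1/2})$, and $r''=1-2rr'$ is bounded. It follows that $\varphi'$ is bounded and Lipschitz, and that
$$
|\varphi(z)|+|z\varphi'(z)|=O(1+|z|^{1/2}).
$$
Thus Lemma A2 applies. With $z=\ell'x/a$, the identity $\ell'u=a$ gives
$$
\mathcal Rg(x)=2\varphi'(z)+\varphi(z)^2=4\psi_a''(z)/\psi_a(z)=a|z|-\kappa .
$$
Since $v(x)\ge a|z|$ and $z=O(1/\varepsilon)$, the square bracket in Lemma A2 is at most
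$$
-\kappa+M\varepsilon|z\varphi'(z)|=-\kappa+O(\varepsilon^{1/2}).
$$
This proves the upper bound. ∎

**Proof of Theorem 3.** The upper bounds above use the design only through Lemma A2 and its proof, which cover complete randomization when $\delta=0$. ∎

**Proof of Corollary 2.** The seminorm $N(m)=2\sum_{k<l}r_{kl}|m_k-m_l|$ equals $w$ on $\mathcal Y$, so $v\ge N$ by the triangle inequality. For $R>\max_k|m_k|$, we have
$$
m=\frac12\int_{-R}^R\operatorname{sign}(m-s\mathbf 1)\,ds .
$$
This is a feasible solution of (3) with cost $N(m)$, so $v=N$.

With equal weights, $r_{kl}=1/\{K^2(K-1)\}$ and $U'U=\{K/(K-1)\}(I-\mathbf 1\mathbf 1'/K)$. Directions in the kernel of $U'$ do not affect $\lambda(V)$. On its orthogonal complement, $U'$ is $\{K/(K-1)\}^{1/2}$ times an isometry onto the hyperplane $\sum_kx_k=0$. This gives the stated operator. ∎

**Proof of Theorem 4.** Changing the signs of the outcomes in half the arms, we may assume that $c=\mathbf 1/K$. In a binary population, each $\theta_i=c'Y_i$ is a multiple of $2/K$. The function $f_K$ is even and convex, and
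$$
\max(t^2,2|t|/K)\le f_K(t)\le t^2+2|t|/K. \tag{A6}
$$
Define
$$
s=\min\{(K/n)^{1/3},n^{-1/4}\},\qquad V_n(x)=ns^2f_K(sx).
$$
Then $s\to0$, $ns^2\to\infty$ and $\lambda_{n,K}=\lambda(V_n)/(ns^2)$. Both $ns^4$ and $ns^3/K$ are at most one, and one of them equals one. So (A6) gives
$$
|x|-1/4\le V_n(x)\le x^2+2|x| .
$$

It suffices to show that every sequence of pairs $(n,K)$ with $n\to\infty$ has a subsequence along which the theorem holds. By convexity, we may assume that $V_n$ converges locally uniformly to an even convex function $V\ge0$ with $V(x)\ge|x|-1/4$. By (6), $\lambda(V)>0$. We show that both $\lambda(V_n)$ and $ns^2(1-n\rho_{n,K})$ converge to $\lambda(V)$.

*Convergence of the energies.* Fix $\eta>0$, and apply Lemma A3 in dimension one with $U=1$ and $L=\{0\}$. The functions $\min(V_n,M_0)$ converge uniformly to $\min(V,M_0)$. So for large $n$,
$$
2g'+g^2\le\min(V_n,M_0)-\lambda(V)+2\eta . \tag{A7}
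$$
For $\psi\in C_c^\infty$, integration by parts gives
$$
\int(2g'+g^2)\psi^2=\int(g\psi-2\psi')^2-4\int\psi'^2 .
$$
Hence (A7) implies $\lambda(V_n)\ge\lambda(V)-2\eta$. Fixed test functions give $\limsup\lambda(V_n)\le\lambda(V)$. Thus $\lambda(V_n)\to\lambda(V)$.

*Upper bound on the risk.* Assign the arms independently and uniformly, and let $\bar O$ be the average observed outcome. It has mean $\tau$ and variance $(1-W)/n$. By Jensen's inequality,
$$
W=\frac1n\sum_i\theta_i^2=\frac1n\sum_if_K(\theta_i)\ge f_K(\tau).
$$
Consider $\hat\tau=\bar O+(ns)^{-1}g(\bar O/s)$, and put $x=\tau/s$. Since $\bar O$ is an average of independent signs, $E|(\bar O-\tau)/s|^3=O\{(ns^2)^{-3/2}\}$ uniformly in $K$. The Taylor expansion used in Lemma A2 gives, uniformly over binary populations,
$$
E(\hat\tau-\tau)^2=\frac1n+\frac1{(ns)^2}\big\{2g'(x)+g(x)^2-ns^2W+O(W)+o(1)\big\}.
$$
As $ns^2W\ge V_n(x)$ and $ns^2\to\infty$, (A7) bounds the braces by $-\lambda(V)+2\eta+o(1)$. Hence $\liminf ns^2(1-n\rho_{n,K})\ge\lambda(V)$.

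*Lower bound on the risk.* Fix $\psi\in C_c^\infty$ with $\int\psi^2=1$, and give $t$ the density $\pi(t)=\psi(t/s)^2/s$. Given $t$, draw $\theta$ with mean $t$ from the two neighboring multiples of $2/K$. Then draw $Y$ uniformly from the sign vectors with average $\theta$. By symmetry,
$$
m_k=t,\qquad \gamma_k=\sigma^2=f_K(t)-t^2 .
$$
Apply Lemma A1 with $F=1-\sigma^2$. Here $0\le F\le1$ and $|F'|\le2/K\le1$ almost everywhere, so
$$
s^2E(G^2)\le4\int\psi'^2+o(1).
$$
Also $2-\sigma^2-(1-t^2)^{-1}=1-f_K(t)-O(s^4)$, and $ns^6\le s^2\to0$. Therefore
$$
ns^2(1-n\rho_{n,K})\le\int(4\psi'^2+V_n\psi^2)+o(1).
$$
Letting $n\to\infty$ and then taking the infimum over $\psi$ gives $\limsup ns^2(1-n\rho_{n,K})\le\lambda(V)$.

*The two regimes.* If $K/n^{1/4}\to0$, then eventually $s=(K/n)^{1/3}$, and (A6) gives $V(x)=2|x|$. By (6), $\lambda(V)=4^{2/3}\alpha$. If $K/n^{1/4}\to\infty$, then eventually $s=n^{-1/4}$ and $V(x)=x^2$. This harmonic oscillator has $\lambda(V)=2$. ∎
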